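\documentclass[twoside,reqno,12pt]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\n}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title[The initial-to-final inverse problem without decay]{Recovery of time-dependent coefficients for the convection-diffusion equation from the initial-to-final map without decay at infinity}
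\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the recovery of time-dependent coefficients of an evolution equation from the map that sends the initial state to the state at one later time. For the convection-diffusion equation in $\R^n$, $n\ge1$, we prove that this map determines a bounded density coefficient and a gradient convection term up to the natural gauge. No decay or smallness is assumed, whereas the previous result required super-exponential decay. As a consequence, one transition kernel of a diffusion process determines its time-dependent gradient drift. We also remove the decay assumption for the Schr\"odinger equation with uniformly continuous potentials, and we treat infinite cylinders over arbitrary compact manifolds. On finite cylinders we construct a smooth coefficient that is invisible even when Dirichlet data on one end and Neumann data on the other end are added to the measurements.
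\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{sec:intro}

Let $T>0$, and let $M$ be either $\R^n$, $n\ge1$, or a cylinder over a compact Riemannian manifold $M_0$. We write $Q=(0,T)\times M$ and denote by $d$ the differential in the space variables. Coefficients are complex-valued unless stated otherwise.

We start with $M=\R^n$ and the convection-diffusion operator
\[
\cL_{A,q}=\p_t-\sum_{j=1}^n(\p_{x_j}+A_j(t,x))^2+q(t,x),
\]
where the convection term $A$ and the density coefficient $q$ are bounded and measurable. For $f\in L^2(M)$ the problem
\[
\cL_{A,q}u=0\quad\text{in }Q,\qquad u(0,\cdot)=f,
\]
has a unique solution in $H^1(0,T;H^{-1}(M))\cap L^2(0,T;H^1(M))$. The \emph{initial-to-final map} is
\[
\Lambda_{A,q}f=u(T,\cdot).
\]
It records the outcome of each experiment and nothing about the intermediate times.

Liu and Purohit \cite{LP} recover $A$ and $q$ on certain compact submanifolds of a cylinder. Their input-output operator combines initial and final states with Dirichlet data on the whole lateral boundary and Neumann data on roughly half of it. They ask whether the Dirichlet data can be restricted. We study the extreme form of this question, in which there are no lateral measurements at all. On $\R^n$ this is the initial-to-final inverse problem of \cite{AAC,CR}.

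Uniqueness can hold only up to a gauge. If $\Psi\in W^{1,\infty}(Q)$ and
\begin{equation}
\label{eq:gauge}
A^{(2)}=A^{(1)}-d\Psi,\qquad q_2=q_1-\p_t\Psi,\qquad e^{\Psi}|_{t=0}=e^{\Psi}|_{t=T}=1,
\end{equation}
then $\cL_{A^{(2)},q_2}e^{\Psi}=e^{\Psi}\cL_{A^{(1)},q_1}$, and the two maps agree. Our main result says that this is the only obstruction for gradient convection terms.

\begin{thm}
\label{thm:main}
Let $M=\R^n$, $n\ge1$. For $j=1,2$, let $q_j\in L^\infty(Q)$ and $A^{(j)}=d\Phi_j$, where $\Phi_j$ is Lipschitz on $\overline Q$. Assume either that all $\Phi_j$ and $q_j$ are real-valued, or that $\Phi_1-\Phi_2$ is bounded. Then $\Lambda_{A^{(1)},q_1}=\Lambda_{A^{(2)},q_2}$ if and only if \eqref{eq:gauge} holds for some $\Psi\in W^{1,\infty}(Q)$.

In particular, for arbitrary $q_1,q_2\in L^\infty(Q)$ we have $\Lambda_{0,q_1}=\Lambda_{0,q_2}$ if and only if $q_1-q_2$ is a function of $t$ alone whose integral over $(0,T)$ lies in $2\pi i\Z$.
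\end{thm}

The coefficients need not decay or agree anywhere, so periodic and disordered media are included. For diffusion processes the gauge disappears.

\begin{cor}
\label{cor:sde}
Let $\Theta_1,\Theta_2$ be real-valued Lipschitz functions on $[0,T]\times\R^n$ with bounded second derivatives in $x$. Suppose that the diffusions
\[
dX^{(j)}_t=\nabla\Theta_j(t,X^{(j)}_t)\,dt+\sqrt2\,dB_t,\qquad X^{(j)}_0=x,
\]
have the same law at time $T$ for every $x\in\R^n$. Then $\nabla\Theta_1=\nabla\Theta_2$ in $(0,T)\times\R^n$.
\end{cor}

\begin{rem}
Boundedness of $q$ cannot be replaced by linear growth. Let $p\in C_0^\infty((0,T);\R^n)$ have integral zero, and let $w$ solve the free heat equation. Then $u=e^{p(t)\cdot x}w(t,x+2\int_0^tp)$ solves $\cL_{0,q}u=0$ with $q=|p(t)|^2-p'(t)\cdot x$, and $u=w$ at $t=0$ and $t=T$.
\end{rem}

The method also applies to the Schr\"odinger equation, for which the problem was first posed.

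\begin{thm}
\label{thm:schr}
Let $n\ge1$ and $q_1,q_2\in L^\infty((0,T)\times\R^n)$, and assume that $q_j(t,\cdot)$ is uniformly continuous for almost every $t$. The equations $i\p_tu=-\Delta u+q_ju$ have the same initial-to-final map on $L^2(\R^n)$ if and only if $q_1-q_2$ is a function of $t$ alone whose integral over $(0,T)$ lies in $2\pi\Z$.
\end{thm}

We next turn to the product geometry of \cite{LP}. One Euclidean direction suffices, and nothing is assumed about ray transforms on the transversal manifold. Here $\cL_{0,q}=\p_t-\Delta+q$, with the homogeneous Dirichlet condition if $\p M\ne\emptyset$.

\begin{thm}
\label{thm:cyl}
Let $M=\R\times M_0$, where $M_0$ is a smooth compact Riemannian manifold with or without boundary. Let $q_1,q_2\in L^\infty(Q)$ satisfy
\begin{equation}
\label{eq:section}
\essinf_{x_1\in\R}\|(q_1-q_2)(\cdot,x_1,\cdot)\|_{L^\infty((0,T)\times M_0)}=0.
\end{equation}
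Then $\Lambda_{0,q_1}=\Lambda_{0,q_2}$ implies $q_1=q_2$.
\end{thm}

Condition \eqref{eq:section} holds if $q_1-q_2$ tends to zero, at any rate, along one end of the cylinder. It also holds if $q_1-q_2$ is continuous on $\overline Q$ and vanishes on one cross-section. Our last result shows that uniqueness fails on a finite cylinder, even with lateral data.

\begin{thm}
\label{thm:counter}
Let $M=[0,1]\times M_0$, where $M_0$ is a closed manifold or a point. There is a real-valued $q=q(t,x_1)\in C^\infty(\overline Q)$, vanishing near $t=0$ and $t=T$ and not a function of $t$ alone, with the following property. For all initial data and all Dirichlet data supported in $\{x_1=1\}$, the solutions of $\cL_{0,q}u=0$ and $\cL_{0,0}u=0$ have the same final state and the same Neumann data on $\{x_1=0\}$.
\end{thm}

In the notation of \cite{LP}, the two ends are $\p M_+$ and $\p M_-$. Thus, on these cylinders, the Dirichlet data in the input-output operator cannot be restricted to a neighborhood of $\p M_+$. The boundary here is disconnected, and we do not address the question of \cite{LP} for connected boundaries. Using the same $q$ as a function of the transversal variable on $\R\times[0,1]$, we also see that \eqref{eq:section} cannot be dropped.

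Two cases are not covered by our results: convection terms with $dA\neq0$, and Schr\"odinger potentials that are merely bounded.

\subsection{Previous literature}

Most uniqueness results for time-dependent parabolic coefficients use lateral data. They go back to the completeness of products of solutions in \cite{Isakov}. Partial data results for $q$ are given in \cite{ChoulliKian,FKU}, and convection terms are recovered in \cite{Buisson,CaroKian,SV}. Variable leading coefficients and manifolds are treated in \cite{Feiz,LP,MPV,ZDJ}.

The initial-to-final problem was introduced by Caro and Ruiz \cite{CR} for the Schr\"odinger equation. They proved uniqueness for $n\ge2$ and time-dependent potentials with super-exponential decay. For time-independent potentials the decay was reduced to a super-linear rate in \cite{CCPZ}. The closest work to Theorem \ref{thm:main} is that of Alberola, Aroua and Caro \cite{AAC}, who treat the heat operator with $A=0$, again under super-exponential decay. We know of no earlier uniqueness theorem for general time-dependent potentials that do not decay. Gradient drifts are known to be determined by the law of the process at \emph{all} times \cite{LZKS}. Corollary \ref{cor:sde} uses one positive time and all starting points.

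Theorem \ref{thm:counter} is related to the counterexamples on cylinders for the elliptic problem with disjoint data in \cite{DKN}. Its proof uses parabolic transformation operators as in \cite{Colton}, with the kernel found from Cauchy data at one end as in \cite{RS}.

\subsection{Main ideas of the proof}

The usual approach inserts exponential solutions into an integral identity and shows that their remainders vanish as the exponent grows. That step uses the decay of the potential. We need only bounds that are uniform in the exponent.

If two equations have the same initial-to-final map, let $K(t)$ be the operator that sends the state at time $t$ of a solution of the first equation to the state of the corresponding solution of the second. For the heat equation $K(t)$ is a priori unbounded. The key step is a maximum principle, Proposition \ref{prop:max}, which bounds $K(t)$ in terms of $K(0)$ and $K(T)$. It holds for $\p_t+N+V(t)$ with \emph{any} normal operator $N$, and its constant does not depend on $N$.

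The conjugated Laplacian $e^{\rho x_1}\Delta e^{-\rho x_1}$ is normal. Therefore $e^{\zeta x_1}K(t)e^{-\zeta x_1}$ is a bounded entire function of $\zeta$, and so it is constant. Hence $K(t)$ is a multiplication operator, and this operator is the gauge.

Several ingredients have classical sources. Proposition \ref{prop:max} is a bilinear counterpart of the logarithmic convexity of Agmon and Nirenberg \cite{AN}, and its telescoping argument comes from real interpolation \cite{LionsPeetre}. Estimates for a single solution that are uniform over linear exponential weights, and the frequency splitting in Lemma \ref{lem:solv}, go back to Kenig, Ponce and Vega \cite{KPV}. Comparing two equations through an operator that transfers solutions is the idea of Gelfand and Levitan \cite{GL}; compare also the recent solution of the anisotropic Calder\'on problem \cite{OpenAI}.

Section \ref{sec:Carleman} contains the weighted estimates and the maximum principle. In Section \ref{sec:transfer} we construct $K(t)$. The uniqueness results are proved in Section \ref{sec:proof}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

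\section{Carleman Estimates and a Maximum Principle}
\label{sec:Carleman}

Let $H$ be a separable Hilbert space, whose inner product is linear in the first argument. Let $N$ be a normal operator in $H$, and let $\Pi_R$ be its spectral projection onto $\{|N|\le R\}$. Let $V(s)$, $0\le s\le T$, be a strongly measurable family of operators with $\|V(s)\|\le m$, where $m>0$.

A \emph{solution} of
\begin{equation}
\label{eq:abstract}
u'+Nu+Vu=0
\end{equation}
on an interval is a bounded $H$-valued function $u$ such that, for every $R$, the function $\Pi_Ru$ is absolutely continuous and $(\Pi_Ru)'+N\Pi_Ru+\Pi_RVu=0$. An \emph{adjoint solution} is a solution of $-v'+N^*v+V^*v=0$ in the same sense. The interval is $[0,T]$ unless we say otherwise. We do not assume that the Cauchy problem is well posed in either direction.

\subsection{A Green operator with a Gaussian weight}

Fix $t\in[0,T]$ and $\lambda\in\R$, and put
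\[
\kappa=8\pi m^2,\qquad \beta(r)=\Re N-\lambda+\kappa(r-t).
\]
For $s\ne r$, define by the functional calculus of $N$
\[
G_\lambda(s,r)=\exp\Big(-\int_r^s\big(N-\lambda+\kappa(\tau-t)\big)\,d\tau\Big)\big(1_{\{s>r\}}-1_{\{\beta(r)\le0\}}\big).
\]
As a function of the spectral variable, $G_\lambda(s,r)$ vanishes unless $(s-r)\beta(r)\ge0$, and
\begin{equation}
\label{eq:kernel}
|G_\lambda(s,r)|\le\exp\Big(-|\beta(r)|\,|s-r|-\frac\kappa2(s-r)^2\Big).
\end{equation}
Its jump across $s=r$ is the identity. Hence
\[
(\cG_\lambda f)(s)=\int_0^TG_\lambda(s,r)f(r)\,dr
\]
is a right inverse of $\p_s+N-\lambda+\kappa(s-t)$. Since $\int_\R e^{-\kappa s^2/2}ds=1/(2m)$, we have
\begin{equation}
\label{eq:carleman}
\|\cG_\lambda f\|_{L^p(0,T;H)}\le\frac1{2m}\|f\|_{L^p(0,T;H)},\qquad 1\le p\le\infty.
\end{equation}
This is the dual form of a Carleman estimate. We use it to construct solutions with a prescribed jump.

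\begin{lem}
\label{lem:jump}
Let $0<t<T$, $h=1/\min(t,T-t)$, and $\lambda_k=kh$ for $k\in\Z$. For every $F\in H$ there are functions $w_k$ that solve \eqref{eq:abstract} on each side of $t$, satisfy $w_k(t+)-w_k(t-)=F$, and obey
\begin{equation}
\label{eq:square}
\|w_k(0)\|\le a_ke^{\lambda_kt},\qquad \|w_k(T)\|\le a_ke^{-\lambda_k(T-t)},\qquad \sum_{k\in\Z}a_k^2\le C_0^2\|F\|^2.
\end{equation}
The constant $C_0$ depends only on $mT$. Moreover, the values at time $t$ of solutions on $[0,T]$ are dense in $H$.
\end{lem}

\begin{proof}
By \eqref{eq:carleman}, the equation
\begin{equation}
\label{eq:W}
W_k=G_{\lambda_k}(\cdot,t)F-\cG_{\lambda_k}(VW_k)
\end{equation}
has a unique bounded solution. The function $w_k(s)=e^{-\lambda_k(s-t)+\kappa(s-t)^2/2}W_k(s)$ solves \eqref{eq:abstract} on each side of $t$ and has the required jump.

At $r=t$ we have $\beta=\Re N-\lambda_k$, and only one sign of $\beta$ contributes to $G_{\lambda_k}(s,t)$. Thus \eqref{eq:kernel} and the spectral theorem give
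\[
\nu_0(s)^2:=\sum_k\|G_{\lambda_k}(s,t)F\|^2\le\sum_{l\ge0}e^{-2lh|s-t|}\|F\|^2\le\Big(1+\frac1{2h|s-t|}\Big)\|F\|^2.
\]
By the choice of $h$, it follows that $\nu_0(0),\nu_0(T)\le2\|F\|$ and $\int_0^T\nu_0\le3T\|F\|$.

Let $\nu(s)^2=\sum_k\|W_k(s)\|^2$, where at first the sum is over a finite set of indices. Minkowski's inequality and \eqref{eq:W} yield
\[
\nu(s)\le\nu_0(s)+m\int_0^Te^{-\kappa(s-r)^2/2}\nu(r)\,dr.
\]
Integrating in $s$, we get $\int_0^T\nu\le6T\|F\|$, and then $\nu(0),\nu(T)\le(2+6mT)\|F\|$. These bounds pass to the full sum. This proves \eqref{eq:square} with $a_k=e^{\kappa T^2/2}\max(\|W_k(0)\|,\|W_k(T)\|)$.

Finally, $w_{-k}-w_k$ has no jump, so it is a solution on $[0,T]$. For $k>0$, its value at $t$ differs from $1_{\{-\lambda_k<\Re N\le\lambda_k\}}F$ by at most $m\int_0^T(\|W_k\|+\|W_{-k}\|)$. This error tends to zero by dominated convergence, since $\nu$ is integrable. Hence these values converge to $F$.
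\end{proof}

\subsection{A maximum principle for forms}

Let $V_1$ and $V_2$ be two families as above, both bounded by $m$.

\begin{prop}
\label{prop:max}
Let $K_0$ and $K_T$ be bounded operators on $H$. Suppose that
\begin{equation}
\label{eq:B}
B(u,v):=\n{K_0u(0),v(0)}=\n{K_Tu(T),v(T)}
\end{equation}
for every solution $u$ with $V=V_1$ and every adjoint solution $v$ with $V=V_2$. Then for each $t\in(0,T)$ there is a unique bounded operator $K(t)$ such that $B(u,v)=\n{K(t)u(t),v(t)}$ for all such $u$ and $v$. It satisfies
\[
\|K(t)\|\le6C_0^2\max(\|K_0\|,\|K_T\|).
\]
\end{prop}

\begin{proof}
We may assume that $\|K_0\|,\|K_T\|\le1$. Let $w_k$ and $a_k$ be given by Lemma \ref{lem:jump} for $V_1$ and $F=u(t)$. We also apply the lemma to the adjoint equation, after the change $s\mapsto T-s$. This gives piecewise adjoint solutions $z_k$ with $z_k(t-)-z_k(t+)=v(t)$ and
\[
\|z_k(0)\|\le b_ke^{-\lambda_kt},\qquad\|z_k(T)\|\le b_ke^{\lambda_k(T-t)},\qquad\sum_kb_k^2\le C_0^2\|v(t)\|^2.
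\]
The functions
\[
u_k=1_{\{s>t\}}u-w_k,\qquad v_k=1_{\{s<t\}}v-z_k
\]
have no jump. They are therefore a solution and an adjoint solution on $[0,T]$, and
\[
u_k(0)=-w_k(0),\quad(u-u_k)(T)=w_k(T),\quad(v-v_k)(0)=z_k(0),\quad v_k(T)=-z_k(T).
\]

The first expression in \eqref{eq:B} shows that $B(u_k,v)\to0$ as $k\to-\infty$. The second shows that $B(u-u_k,v)\to0$ as $k\to+\infty$. Hence
\[
B(u,v)=\sum_{k\in\Z}B(d_k,v),\qquad d_k=u_{k+1}-u_k=w_k-w_{k+1}.
\]
For any $l\in\Z$ we split $v=(v-v_l)+v_l$. We evaluate $B$ at time $0$ on the first part and at time $T$ on the second, which gives
\[
|B(d_k,v)|\le\|d_k(0)\|\,\|z_l(0)\|+\|d_k(T)\|\,\|z_l(T)\|.
\]
If $t\le T/2$, then $ht=1$, and the choice $l=k$ bounds the right-hand side by $(2a_k+(1+e)a_{k+1})b_k$. If $t>T/2$, then $h(T-t)=1$, and the choice $l=k+1$ gives $((1+e)a_k+2a_{k+1})b_{k+1}$. In both cases the Cauchy-Schwarz inequality yields
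\[
|B(u,v)|\le6C_0^2\|u(t)\|\,\|v(t)\|.
\]
In particular, $B(u,v)$ depends only on $u(t)$ and $v(t)$. By Lemma \ref{lem:jump} both range over dense subspaces of $H$, and the claim follows.
\end{proof}

\section{Construction of the Transfer Operator}
\label{sec:transfer}

In this section and the next, $M=\R^n\times M_0$, where $M_0$ is a compact manifold or a point. Points of $M$ are written as $(x,x')$. Let $z\in\{1,i\}$ and
\[
P_j=\p_t-z\Delta+V_j,\qquad\|V_j\|_{L^\infty(Q)}\le m,\qquad j=1,2.
\]
We denote by $U_j(t,s)$, $s\le t$, the propagator of $P_j$ on $L^2(M)$. We consider two cases.
\begin{enumerate}
\item[(H)] $z=1$, and $K_0$, $K_T$ are multiplications by bounded functions.
\item[(S)] $z=i$, $M=\R^n$, $K_0=K_T=I$, and $V_j(t,\cdot)$ is uniformly continuous for almost every $t$.
\end{enumerate}

\begin{thm}
\label{thm:transfer}
Assume {\rm(H)} or {\rm(S)}, and suppose that $K_TU_1(T,0)=U_2(T,0)K_0$. Then there is a strongly continuous family of bounded operators $K(t)$ on $L^2(M)$ with $K(0)=K_0$, $K(T)=K_T$, and
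\begin{equation}
\label{eq:intertwine}
K(t)U_1(t,s)=U_2(t,s)K(s),\qquad0\le s\le t\le T.
\end{equation}
Moreover, there is $C>0$ such that for all $t\in[0,T]$, $\rho\in\R$, $1\le l\le n$ and $F,G\in C_0^\infty(M)$,
\begin{equation}
\label{eq:uniform}
|\n{K(t)F,G}|\le C\|e^{\rho x_l}F\|_{L^2}\|e^{-\rho x_l}G\|_{L^2}.
\end{equation}
\end{thm}

By symmetry it suffices to prove \eqref{eq:uniform} for $l=1$ and $\rho\ge0$, and it is obvious for $t=0,T$. For a real function $\varphi$ on $\R^n$, let $H_\varphi=e^{-\varphi}L^2(M)$. We write $H_\rho$ when $\varphi=\rho x_1$. The $L^2$ pairing identifies $H_{-\varphi}$ with the dual of $H_\varphi$.

The operator
\[
N_\rho=-ze^{\rho x_1}\Delta e^{-\rho x_1}=-z(\Delta-2\rho\p_{x_1}+\rho^2)
\]
is normal on $L^2(M)$, because the Fourier transform in $x$ and the eigenfunction expansion in $x'$ diagonalize it. Conjugation by $e^{\rho x_1}$ does not change $V_j$, $K_0$ or $K_T$. So Section \ref{sec:Carleman} applies to solutions of $P_1u=0$ in $H_\rho$ and of $P_2^*v=0$ in $H_{-\rho}$.

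Whenever \eqref{eq:B} holds for these solutions, Proposition \ref{prop:max} gives operators $K^\rho(t)$ on $H_\rho$, bounded uniformly in $\rho$ and $t$, such that
\begin{equation}
\label{eq:Krho}
\n{K^\rho(t)u(t),v(t)}=\n{K_0u(0),v(0)},\qquad 0<t<T.
\end{equation}
It remains to verify \eqref{eq:B} for all $\rho$, and to show that $\n{K^\rho(t)F,G}$ does not depend on $\rho$ for $F,G\in C_0^\infty(M)$.

\subsection{The heat equation}
\label{subsec:heat}

Let $\varphi$ be smooth with bounded first and second derivatives. Then $e^\varphi P_je^{-\varphi}$ is the heat operator plus first and zeroth order terms with bounded coefficients. Hence the Cauchy problem is well posed in $H_\varphi$, and the propagators for different weights agree on common data.

We use the following backward uniqueness theorem \cite{BT,LM}. If $b$ and $c$ are bounded, then a finite energy solution of $\p_tu-\Delta u+b\cdot\nabla u+cu=0$, with the Dirichlet condition, vanishes identically as soon as it vanishes at the final time. Applied to the adjoint problems in $H_{-\varphi}$, it shows that
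\begin{equation}
\label{eq:dense}
U_j(t,s)\text{ and }U_j(t,s)^*\text{ have dense range in }H_\varphi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:transfer} in case {\rm(H)}]
By Duhamel's formula, the solutions in $H_\rho$ are the functions $u=U_1(\cdot,0)f$ with $f\in H_\rho$. Likewise, the adjoint solutions are $v=U_2(T,\cdot)^*g$ with $g\in H_{-\rho}$. The identity $K_TU_1(T,0)=U_2(T,0)K_0$ extends to $H_\rho$ by density. This is exactly \eqref{eq:B}, so $K^\rho(t)$ is defined for all $\rho$.

Take $f\in H_0\cap H_\rho$ and $g\in H_0\cap H_{-\rho}$. By \eqref{eq:Krho},
\[
\n{K^0(t)u(t),v(t)}=\n{K^\rho(t)u(t),v(t)}.
\]
We have $H_0\cap H_{\pm\rho}=H_\varphi$ with $\varphi=\log(1+e^{\pm\rho x_1})$. By \eqref{eq:dense}, the values $u(t)$ and $v(t)$ are dense in these two spaces. Both sides are continuous there, so \eqref{eq:uniform} holds for $K(t):=K^0(t)$.

Put $K(0)=K_0$ and $K(T)=K_T$. From \eqref{eq:Krho} and \eqref{eq:dense} we get
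\[
K(t)U_1(t,0)=U_2(t,0)K_0,\qquad 0\le t\le T.
\]
This proves \eqref{eq:intertwine} on the range of $U_1(s,0)$, which is dense. If $F=U_1(s,0)f$, then
\[
K(t)F=U_2(t,0)K_0f+K(t)\big(F-U_1(t,0)f\big)\to K(s)F\quad\text{as }t\to s.
\]
Since $K(t)$ is uniformly bounded, it is strongly continuous.
\end{proof}

\subsection{The Schr\"odinger equation}

Now $K(t)=U_2(t,0)U_1(t,0)^{-1}$ has all the required properties except possibly \eqref{eq:uniform}. The Cauchy problem is ill posed in $H_\rho$ for $\rho\neq0$, so we increase $\rho$ in small steps. For $\rho\ge0$ and $0<c\le1$, set
\[
\varphi(x_1)=\rho x_1+c\varphi_0(x_1),\qquad\varphi_0(x_1)=\log(1+e^{x_1}).
\]
Then $\varphi$ is increasing and $H_\varphi=H_\rho\cap H_{\rho+c}$.

Let $P=\p_s-i\Delta+V$, with $V$ as in (S). A solution in $H_\varphi$ means a bounded, weakly continuous $H_\varphi$-valued function that solves the equation in the sense of distributions. For linear weights this agrees with the definition in Section \ref{sec:Carleman}.

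\begin{lem}
\label{lem:solv}
There is a positive function $c_*$ on $[0,\infty)$, bounded away from zero on compact subsets of $(0,\infty)$, with the following property. Let $0<c\le c_*(\rho)$, $a,b\in\R$, and $f\in L^2(0,T;H_\varphi)$. Then $Pw=f$ has a solution in $H_\varphi$ with
\[
\sup_s\|e^{\varphi(x_1+a+bs)}w(s)\|_{L^2}\le C\|e^{\varphi(x_1+a+bs)}f\|_{L^2(Q)},
\]
where $C$ does not depend on $a$, $b$ or $f$.
\end{lem}

\begin{proof}
The Galilean transformation $w\mapsto e^{i(bx_1/2-b^2s/4)}w(s,x-(a+bs)e_1)$ replaces $V(s,\cdot)$ by a translate. The constants below are unchanged by such translations, so we may take $a=b=0$.

\emph{Case 1: $\rho>0$.} We conjugate $P$ by $e^{\varphi-\kappa s^2/2}$ and obtain $\p_s+N_\rho+\kappa s+V+E$. Here $E$ is the sum of $2ic\varphi_0'\p_{x_1}$ and a function of size $\cO(c(1+\rho))$. Let $\cG$ be the Green operator of Section \ref{sec:Carleman} for $N=N_\rho$ and $t=\lambda=0$.

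The symbol of $\Re N_\rho$ is $\alpha=-2\rho\xi_1$. For fixed $\xi$, the bound \eqref{eq:kernel} and Schur's test show that $\cG$ has norm at most $T$ on $L^2(0,T)$, and at most $4/|\alpha|$ if $|\alpha|\ge2\kappa T$. Therefore
\[
\|\p_{x_1}\cG\|_{L^2(Q)\to L^2(Q)}\le(2+\kappa T^2)/\rho.
\]
Together with \eqref{eq:carleman}, this gives $\|(V+E)\cG\|\le3/4$ when $c(1+\rho+\rho^{-1})$ is small. Then $\cG(I+(V+E)\cG)^{-1}$ is a right inverse of the conjugated operator. By \eqref{eq:kernel} it is bounded from $L^2(Q)$ to $L^\infty(0,T;L^2)$.

\emph{Case 2: $\rho=0$.} By the Hahn-Banach theorem it suffices to prove that
\begin{equation}
\label{eq:apriori}
\sup_s\|v(s)\|\le C\int_0^T\|g(s)\|\,ds,\qquad g=e^{-\varphi}P^*e^{\varphi}v,\quad v\in C_0^\infty(Q),
\end{equation}
with norms in $L^2(\R^n)$. Writing $D=-i\p_{x_1}$, we have
\[
\p_sv=i\Delta v-2c\varphi_0'Dv+\overline Vv+i(\varphi''+\varphi'^2)v-g.
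\]
Let $\chi\in C^\infty(\R;[0,1])$ vanish on $(-\infty,-1]$ and equal one on $[1,\infty)$. For $L\ge1$ put $\chi_+=\chi(D/L)$ and $\chi_-=1-\chi_+$, and let $\varepsilon_L(s)$ be the norm of the commutator $[\chi_+,\overline V(s,\cdot)]$.

The convolution kernel of $\chi_+$, multiplied by $x_1$, has $L^1$ norm $\cO(1/L)$. Hence the commutator of $\chi_+$ with a bounded Lipschitz function has norm $\cO(1/L)$. For almost every $s$, the function $V(s,\cdot)$ is a uniform limit of such functions, so $\varepsilon_L(s)\to0$. Since $\varepsilon_L\le2m$, we get $\int_0^T\varepsilon_L\to0$ as $L\to\infty$.

The sharp G{\aa}rding inequality \cite[Theorem 18.1.14]{Hor} says that an operator whose symbol lies in $S^1$ and has real part bounded below is semibounded on $L^2$. Applied in the variable $x_1$, it gives $\pm\Re\n{\chi_\pm^2\varphi_0'Dv,v}\ge-C_L\|v\|^2$. After enlarging $C_L$, we obtain
\[
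\pm\frac12\frac d{ds}\|\chi_\pm v\|^2\le m\|\chi_\pm v\|^2+(cC_L+\varepsilon_L)\|v\|^2+\|g\|\,\|v\|.
\]
We apply Gr\"onwall's inequality forward from $s=0$ for $\chi_+v$, and backward from $s=T$ for $\chi_-v$. With $S=\sup_s\|v(s)\|$, this gives
\[
S^2\le8e^{2mT}\Big[\Big(cC_LT+\int_0^T\varepsilon_L\Big)S^2+S\int_0^T\|g\|\Big].
\]
Choosing first $L$ large and then $c$ small proves \eqref{eq:apriori}.
\end{proof}

\begin{lem}
\label{lem:approx}
Let $0<c\le c_*(\rho)$, and let $\mathcal S$ be the space of solutions of $Pu=0$ in $H_\varphi$.
\begin{enumerate}
\item[(a)] Every solution in $H_{\rho+c}$ is a limit of elements of $\mathcal S$ in $L^2(0,T;H_{\rho+c})$.
\item[(b)] For $0<t<T$, the set $\{u(t):u\in\mathcal S\}$ is dense in $H_\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $u$ be a solution in $H_{\rho+c}$, and let $\varepsilon>0$. Mollifying and then cutting off in $x$, we find $\tilde u$ with compact spatial support such that $\tilde u-u$ and $P\tilde u$ have norm less than $\varepsilon$ in $L^2(0,T;H_{\rho+c})$.

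The weights $\varphi(x_1+a)-(\rho+c)a$ decrease to $(\rho+c)x_1$ as $a\to\infty$. For large $a$, Lemma \ref{lem:solv} therefore gives a solution of $Pw=P\tilde u$ in $H_\varphi$ with $\sup_s\|w(s)\|_{H_{\rho+c}}\le C\varepsilon$. Then $\tilde u-w\in\mathcal S$ approximates $u$.

(b) Let $F\in C_0^\infty(\R^n)$, and let $\delta>0$ be small. Choose a cutoff $0\le\theta\le1$ that equals one for $|s-t|\le\delta$ and is supported in $|s-t|\le2\delta$. We write $P(\theta F)=f_0+f_++f_-$, where
\[
f_0=\theta(-i\Delta+V)F,\qquad f_\pm=1_{\{\pm(s-t)>0\}}\theta'F.
\]
By Lemma \ref{lem:solv}, there is $w_0$ with $Pw_0=f_0$ and $\|w_0(t)\|_{H_\varphi}=\cO(\delta^{1/2})$.

For $b>0$ we solve $Pw^b_\pm=f_\pm$ with the weight $\varphi(x_1+b(\delta\mp(s-t)))$. On the support of $f_\pm$ this weight is at most $\varphi(x_1)$. Hence $e^{\varphi(x_1+b\delta)}w_\pm^b(t)$ is bounded in $L^2$ as $b\to\infty$. It follows that $w^b_\pm(t)$ is bounded in $H_\varphi$ and tends to zero in $L^2_{\mathrm{loc}}$, so it tends weakly to zero in $H_\varphi$.

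Since $\theta F-w_0-w_+^b-w_-^b\in\mathcal S$, the element $F-w_0(t)$ lies in the weak closure of the subspace in (b), which equals its norm closure. Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer} in case {\rm(S)}]
Let $u$ solve $P_1u=0$ in $H_\rho$, and let $v$ solve $P_2^*v=0$ in $H_{-\rho}$. We differentiate their pairing after inserting the spectral projection $\Pi_R$ of $N_\rho$, and let $R\to\infty$. This gives
\begin{equation}
\label{eq:green}
\n{u(T),v(T)}-\n{u(0),v(0)}=\int_0^T\n{(V_2-V_1)u,v}\,ds.
\end{equation}
Call $\rho\ge0$ \emph{good} if \eqref{eq:green} vanishes for all such $u,v$, and if $\n{K^\rho(t)F,G}=\n{K(t)F,G}$ for all $0<t<T$ and $F,G\in C_0^\infty$. By hypothesis, $0$ is good.

The equation $P_2^*v=0$ reads $(\p_s-i\Delta-\overline{V_2})v=0$. After the reflection $x_1\mapsto-x_1$, Lemma \ref{lem:approx} applies to it in $H_{-\rho}\cap H_{-\rho-c}$. Let $c_*$ be the smaller of the two functions given by Lemma \ref{lem:solv}, and suppose that $\rho$ is good and $0<c\le c_*(\rho)$.

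The integral in \eqref{eq:green} vanishes for solutions $u$ in $H_\rho\cap H_{\rho+c}$ and $v$ in $H_{-\rho}\cap H_{-\rho-c}$. By Lemma \ref{lem:approx}(a), it then vanishes for all solutions in $H_{\rho+c}$ and $H_{-\rho-c}$. So $K^{\rho+c}(t)$ is defined. For solutions in the intersections, \eqref{eq:Krho} gives
\[
\n{K^{\rho+c}(t)u(t),v(t)}=\n{K^\rho(t)u(t),v(t)}.
\]
By Lemma \ref{lem:approx}(b), $\rho+c$ is good. The lower bound on $c_*$ now implies that every $\rho\ge0$ is good, which proves \eqref{eq:uniform}.
\end{proof}

\section{Proofs of the Uniqueness Theorems}
\label{sec:proof}

\subsection{Locality of the transfer operator}

Let $(e_\alpha)$ be an orthonormal basis of $L^2(M_0)$ consisting of Dirichlet eigenfunctions of $-\Delta_{M_0}$, with eigenvalues $\mu_\alpha$. We regard $V_j(t,x)$ as a multiplication operator on $L^2(M_0)$.

\begin{prop}
\label{prop:local}
In Theorem \ref{thm:transfer} we have $K(t)=I\otimes k(t)$, where $k(t)$ is a strongly continuous family of operators on $L^2(M_0)$. The functions $k_{\alpha\gamma}=\n{ke_\alpha,e_\gamma}$ are Lipschitz, and for almost every $(t,x)$,
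\begin{equation}
\label{eq:ode}
k_{\alpha\gamma}'+z(\mu_\gamma-\mu_\alpha)k_{\alpha\gamma}+\n{(V_2(t,x)k-kV_1(t,x))e_\alpha,e_\gamma}=0.
\end{equation}
\end{prop}

\begin{proof}
For $F,G\in C_0^\infty(M)$ the function
\[
\zeta\mapsto\n{K(t)e^{-\zeta x_l}F,e^{\overline\zeta x_l}G}
\]
is entire. It is bounded by \eqref{eq:uniform} with $\rho=\Re\zeta$, so it is constant by Liouville's theorem. Taking $\zeta$ imaginary, we see that $K(t)$ commutes with $e^{i\xi\cdot x}$ for all $\xi\in\R^n$.

Hence $K$, as an operator on $L^2((0,T)\times\R^n;L^2(M_0))$, commutes with all bounded scalar functions of $(t,x)$. It is therefore multiplication by a bounded measurable operator-valued function $k(t,x)$.

Let $\phi=\psi(t,x)e_\alpha(x')$ with $\psi\in C_0^\infty((0,T)\times\R^n)$. Duhamel's formula and \eqref{eq:intertwine} give
\[
K(t)\phi(t)=K(t)\int_0^tU_1(t,s)P_1\phi(s)\,ds=\int_0^tU_2(t,s)K(s)P_1\phi(s)\,ds.
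\]
Thus $P_2K\phi=KP_1\phi$. Pairing with $e_\gamma$, we obtain in the sense of distributions
\[
\big[(\p_t-z\Delta_x+z(\mu_\gamma-\mu_\alpha))k_{\alpha\gamma}+\n{(V_2k-kV_1)e_\alpha,e_\gamma}\big]\psi=2z\nabla_xk_{\alpha\gamma}\cdot\nabla_x\psi.
\]
Taking $\psi=1$ locally shows that the bracket vanishes. Taking $\psi=x_l$ locally then shows that $\nabla_xk_{\alpha\gamma}=0$. This proves \eqref{eq:ode}, and the representation of $K(t)$ holds for every $t$ by strong continuity.
\end{proof}

Suppose that $M_0$ is a point and $K_0\ne0$. Then $k$ is a scalar, and \eqref{eq:ode} reads $k'=(V_1-V_2)k$. Since $|k'|\le2m|k|$, the function $k$ has no zeros. Thus $k=e^{\vartheta}$ for a Lipschitz function $\vartheta(t)$, and
\begin{equation}
\label{eq:scalar}
V_1-V_2=\vartheta'(t),\qquad K_0=e^{\vartheta(0)},\qquad K_T=e^{\vartheta(T)}.
\end{equation}

\subsection{Recovery of the coefficients in Euclidean space}

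\begin{proof}[Proof of Theorem \ref{thm:main}]
We have already noted that \eqref{eq:gauge} is sufficient. Assume that the two maps agree, and set $V_j=q_j-\p_t\Phi_j\in L^\infty(Q)$.

If $\cL_{A^{(j)},q_j}u=0$, then $e^{\Phi_j}u$ solves $(\p_t-\Delta+V_j)(e^{\Phi_j}u)=0$ in $H_\varphi$, where $\varphi=-R(1+|x|^2)^{1/2}$ and $R$ is large. By uniqueness in $H_\varphi$,
\[
\Lambda_{A^{(j)},q_j}f=e^{-\Phi_j(T,\cdot)}U_j(T,0)\big(e^{\Phi_j(0,\cdot)}f\big)
\]
for compactly supported $f\in L^2$. Hence, for all such $f$,
\begin{equation}
\label{eq:ends}
K_TU_1(T,0)f=U_2(T,0)K_0f,\qquad K_s=e^{(\Phi_2-\Phi_1)(s,\cdot)}.
\end{equation}

We claim that $\Phi_1-\Phi_2$ is bounded in the real case as well. The comparison principle gives
\[
e^{-mT}e^{T\Delta}f\le U_j(T,0)f\le e^{mT}e^{T\Delta}f,\qquad f\ge0.
\]
Letting $f$ in \eqref{eq:ends} approach the Dirac mass at the origin, we get $e^{-2mT}\le K_T(x)/K_0(0)\le e^{2mT}$. So $\Phi_1-\Phi_2$ is bounded at $t=T$, and hence on $\overline Q$, because it is Lipschitz in time.

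Thus Theorem \ref{thm:transfer} applies in case (H), and \eqref{eq:scalar} holds. The function $\Psi=\Phi_1-\Phi_2+\vartheta$ belongs to $W^{1,\infty}(Q)$ and satisfies \eqref{eq:gauge}. If $A^{(1)}=A^{(2)}=0$, then $\Psi$ depends on $t$ alone, which gives the last statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sde}]
Put $\Phi_j(t,x)=\Theta_j(T-t,x)/2$, $A^{(j)}=d\Phi_j$, and $q_j=\div A^{(j)}+|A^{(j)}|^2$. Then
\[
\cL_{A^{(j)},q_j}=\p_t-\Delta-\nabla\Theta_j(T-t,x)\cdot\nabla.
\]
By the Kolmogorov backward equation, $\Lambda_{A^{(j)},q_j}f(x)$ is the expectation of $f(X_T^{(j)})$ for $f\in C_0^\infty(\R^n)$. So Theorem \ref{thm:main} gives $\Psi$ as in \eqref{eq:gauge}.

Both operators annihilate constants. Hence $e^\Psi$ and $1$ are bounded solutions of $\cL_{A^{(2)},q_2}u=0$ with the same initial value. They coincide, and therefore $d\Psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schr}]
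If the maps agree, we apply Theorem \ref{thm:transfer} in case (S) with $V_j=iq_j$. By \eqref{eq:scalar}, $i(q_1-q_2)=\vartheta'(t)$ and $\vartheta(T)-\vartheta(0)\in2\pi i\Z$. The converse follows by multiplying solutions by $\exp(i\int_0^t(q_1-q_2))$.
\end{proof}

\subsection{Recovery of the density coefficient on a cylinder}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
We apply Proposition \ref{prop:local} with $n=1$, $V_j=q_j$, and $K_0=K_T=I$. By \eqref{eq:section}, there are points $x^{(l)}\in\R$ at which \eqref{eq:ode} holds for almost every $t$, and along which $q_1-q_2$ tends to zero in $L^\infty((0,T)\times M_0)$. After passing to a subsequence, $q_1(\cdot,x^{(l)},\cdot)$ and $q_2(\cdot,x^{(l)},\cdot)$ have a common weak-$*$ limit $W$. Since $k$ does not depend on $x$, equation \eqref{eq:ode} also holds with $V_1=V_2=W$.

Let $u$ be a solution and $v$ an adjoint solution of \eqref{eq:abstract} in $L^2(M_0)$, with $N=-\Delta_{M_0}$ and $V=W$. The projection $\Pi=\Pi_R$ has finite rank, and
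\[
\frac d{dt}\n{k\Pi u,\Pi v}=\n{(kW-Wk)\Pi u,\Pi v}-\n{k\Pi Wu,\Pi v}+\n{k\Pi u,\Pi\overline Wv}.
\]
The right-hand side is bounded and tends to zero as $R\to\infty$. Hence $\n{k(t)u(t),v(t)}$ is constant. So is $\n{u(t),v(t)}$, and the two agree at $t=0$. By the density in Lemma \ref{lem:jump}, $k(t)=I$. Now \eqref{eq:ode} gives $q_1=q_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}
\label{sec:counter}

We write $x$ for $x_1$. We look for a smooth real-valued kernel $k(t,x,y)$, not identically zero on $0\le y\le x\le1$ and vanishing near $t=0$ and $t=T$, such that
\begin{equation}
\label{eq:goursat}
\begin{gathered}
(\p_x^2-\p_y^2)k=\p_tk+qk,\qquad q(t,x)=2\frac d{dx}k(t,x,x),\\
k(t,x,0)=0,\qquad k(t,1,y)=0.
\end{gathered}
\end{equation}

\textit{Step 1: Construction of the kernel.} Choose a nonzero real-valued $\chi\in C_0^\infty(0,T)$ with $\sup|\chi^{(l)}|\le C^{l+1}(l!)^{3/2}$. Let
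\[
\Omega=\{(x,y)\in\C^2:|x-1|<2,\ |y|+|x-1|<6\}.
\]
For functions on $\R\times\Omega$ that are smooth, and holomorphic in $(x,y)$, set
\[
\|F\|=\sum_{l\ge0}\frac1{(l!)^2}\sup_{\R\times\Omega}e^{2l(2-|x-1|)}|\p_t^lF|.
\]
By the Leibniz rule this norm is submultiplicative. It is finite for $\chi$ and $\chi'$. Let $X$ be the real Banach space of functions of finite norm that are odd in $y$, real for real arguments, and zero for $t\notin\operatorname{supp}\chi$.

For $F\in X$ define
\begin{align*}
JF(t,x,y)&=\frac12\int_1^x\int_{y-(x-\sigma)}^{y+(x-\sigma)}F(t,\sigma,\omega)\,d\omega\,d\sigma,\\
ZF(t,x)&=\int_1^xF(t,\sigma,2x-\sigma)\,d\sigma.
\end{align*}
The integrals are taken along straight segments, and all points involved lie in $\Omega$. The function $JF$ is odd in $y$ and vanishes to second order at $x=1$. Moreover,
\[
(\p_x^2-\p_y^2)JF=F,\qquad \frac d{dx}JF(t,x,x)=ZF(t,x).
\]

Write $r=|x-1|<2$. If $|\p_t^lF|\le be^{2l(r-2)}$, then
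\[
|\p_t^lJF|\le b\int_0^r(r-\tau)e^{2l(\tau-2)}d\tau\le be^{2l(r-2)}\min\big(2,(2l)^{-2}\big),
\]
and similarly $|\p_t^lZF|\le2be^{2l(r-2)}$. Consequently,
\[
\|JF\|\le2\|F\|,\qquad\|ZF\|\le2\|F\|,\qquad\|\p_tJF\|\le\tfrac14\|F\|.
\]

For $\varepsilon>0$ put
\[
k_F=\varepsilon\chi(t)(x-1)y+JF,\qquad q_F=2\varepsilon\chi(t)(2x-1)+2ZF.
\]
The map $F\mapsto\p_tk_F+q_Fk_F$ sends $X$ to itself, and
\[
\|\p_tk_F+q_Fk_F\|\le C\varepsilon+\tfrac14\|F\|+C(\varepsilon+\|F\|)^2.
\]
On the ball $\|F\|\le2C\varepsilon$ its Lipschitz constant is $\frac14+\cO(\varepsilon)$. For small $\varepsilon$ it is therefore a contraction of that ball.

At the fixed point, $k=k_F$ and $q=q_F$ satisfy \eqref{eq:goursat}. The kernel is not zero, since $\p_xk(t,1,y)=\varepsilon\chi(t)y$.

\textit{Step 2: Equality of the measurements.} Let $u$ be a smooth solution of $\cL_{0,0}u=0$ that vanishes at $x=0$, and set
\[
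\tilde u(t,x,x')=u(t,x,x')+\int_0^xk(t,x,y)u(t,y,x')\,dy.
\]
The Laplacian of $M_0$ commutes with this transformation. Integrating by parts twice in $y$, and using that $u$ and $k$ vanish at $y=0$, we obtain
\[
\cL_{0,q}\tilde u=\Big(q-2\frac d{dx}k(t,x,x)\Big)u+\int_0^x(\p_tk-\p_x^2k+\p_y^2k+qk)u\,dy=0.
\]
We have $\tilde u=u$ at $t=0$, at $t=T$, at $x=0$ and at $x=1$. We also have $\p_x\tilde u=\p_xu$ at $x=0$. So the measurements agree for smooth compatible data, and by continuity for finite energy data.

\textit{Step 3: The coefficient is not a gauge.} By \eqref{eq:goursat}, $\int_0^1q(t,x)\,dx=0$. If $q$ were a function of $t$ alone, it would therefore vanish, and then $\tilde u=u$ by uniqueness for the direct problem. Taking $u=e^{-l^2\pi^2t}\sin(l\pi x)$ for all $l\ge1$, we would get $k=0$ for $0\le y\le x\le1$. This contradicts Step 1 and completes the proof of Theorem \ref{thm:counter}.

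\end{document}
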